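\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\go}{\mathfrak}

\title[Decomposition into irreducible regular PV's]{Decomposition of prehomogeneous vector spaces into irreducible regular ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubenthaler proved that a reductive regular prehomogeneous vector space ($PV$) can be built from quasi-irreducible $PV$'s. These building blocks are not classified. We show that they can be replaced by irreducible regular $PV$'s, which form the list of Sato and Kimura, once passage to Levi subgroups is allowed. Neither regularity nor reductivity is needed. We then show that every $PV$ $(G,V)$ has a generic element $x$ which is a sum of $\rk G-\rk G_x$ vectors of any given weight basis, with linearly independent weights, and that this number is the least possible. Finally we show that the Jordan--H\"older property fails for the irreducible factors, although the number of factors of quintic type is an invariant.
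\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A prehomogeneous vector space, or $PV$, is a pair $(G,V)$ where $G$ is a linear algebraic group over $\C$ and $V$ is a finite dimensional $G$-module containing an open orbit $\Omega$. The points of $\Omega$ are called \emph{generic}. If $G$ is reductive, the $PV$ is \emph{regular} exactly when the isotropy subgroup $G_x$ of a generic point $x$ is reductive. This is the setting of the theory of zeta functions of $PV$'s.

Sato and Kimura \cite{SK} classified the irreducible $PV$'s. Up to castling transformations, the regular ones fall into 29 types. Reducible $PV$'s have been classified only under additional hypotheses; see \cite{Ki} and its bibliography.

\subsection{}\label{rub}
The irreducible components of a regular $PV$ need not be regular. Rubenthaler \cite{Ru} therefore calls a regular $PV$ \emph{$Q$-irreducible} if none of its proper nonzero invariant subspaces is regular. His decomposition theorem \cite[Theorem 3.2.1]{Ru} attaches to a reductive regular $PV$ and a generic point $x$ a decomposition and a chain of reductive subgroups
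\[
V=E_1\oplus\dots\oplus E_k,\qquad G=G_1\supset\dots\supset G_{k+1}=G_x .
\]
Here $(G_i,E_i)$ is a direct sum of $Q$-irreducible $PV$'s, the space $E_{i+1}\oplus\dots\oplus E_k$ is $G_i$-stable, and $G_{i+1}$ is the isotropy subgroup in $G_i$ of the component of $x$ in $E_i$.

The $Q$-irreducible $PV$'s are, however, about as complicated as general ones. Suppose that $(G,V)$ is reductive and regular, of dimension $N$, with no one-dimensional summand. Then its castling transform $(G\times GL_{N-1},V^*\otimes\C^{N-1})$ is $Q$-irreducible, by the argument of Kimura's example at the end of \cite{Ru}. One would like a decomposition whose building blocks belong to a known list, and one would like to know whether it is unique.

\subsection{}
The paper is organized as follows. Section 2 contains the preliminaries, including what we use from \cite{SK}.

In section 3 we prove that every $PV$ has a \emph{composition series whose factors are irreducible and regular} (Theorem \ref{th-series}). The group is arbitrary and the $PV$ need not be regular. The series is a chain of reductive subgroups in which each step either passes to a Levi subgroup, or passes to the generic isotropy subgroup of an irreducible regular $PV$ contained in $V$. Levi steps cannot be avoided. In the reductive regular case the series can be chosen to refine any filtration of \ref{rub}, and it exhibits $\Omega$ as a tower of fibrations (Corollary \ref{cor-regular}).

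In section 4 we give up control of the components of $G_x$ and obtain a decomposition into \emph{one-dimensional} $PV$'s. Put
\[
\ell(G,V)=\rk G-\rk G_x \qquad (x\in\Omega),
\]
where $\rk$ is the dimension of a maximal torus. We prove that any weight basis of $V$ contains $\ell(G,V)$ vectors with linearly independent weights whose sum is generic, and that fewer weight vectors never suffice (Theorem \ref{th-lines}).

Section 5 deals with uniqueness. The multiplicity in a composition series of the space of quadruples of alternating $5\times5$ matrices is an invariant. Its computation shows that, for connected $G$, the only possible non-abelian composition factor of $G_x/G_x^\circ$ is $A_5$ (Theorem \ref{th-invariants}). The full Jordan--H\"older property is false: one reductive regular $PV$ has a series containing the space of binary cubic forms and a series which does not (Theorem \ref{th-JH}).

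\subsection{}
Several of our tools are known. Induction along an irreducible quotient, combined with \cite{SK}, was used by Burde, Globke and Minchenko \cite{BGM} to show that $F_4$ and $E_8$ do not occur in \'etale modules. Passage to the fixed points of a torus of the isotropy group appears in Gyoja \cite{Gy}.

For spaces of representations of quivers, Theorem \ref{th-lines} contains the complex case of Ringel's theorem that exceptional modules are tree modules \cite{Ri}. Baur \cite{Ba} constructed generic elements with small support in $PV$'s of parabolic type. For solvable groups we refer to the algorithms of Goodwin \cite{Go} and Lapid \cite{La}, and we claim no novelty in that case. The supports of generic elements also play a central role in the work of Finis and Lapid on zeta functions \cite{FL}. We know of no earlier version of Theorem \ref{th-series} or Theorem \ref{th-lines} for general $PV$'s.

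\section{Quotients, fixed points and irreducible $PV$'s}

\subsection{Affine $PV$'s}
Groups, reductive or not, are not assumed to be connected. We write $\pi_0(G)=G/G^\circ$. A \emph{reductive part} of $G$ is a maximal reductive subgroup $K$. By Mostow's theorem \cite{Mo}, we have $G=K\ltimes U$, where $U$ is the unipotent radical, and every reductive subgroup lies in a reductive part. A \emph{Levi subgroup} of a connected reductive group is the centralizer of a torus.

Our inductions require affine actions. An \emph{affine $PV$} $(G,A)$ is an action of $G$ by affine transformations on an affine space $A$, with an open orbit $\Omega$. The space of translations of $A$ is a $G$-module, which we denote by $V$. Every reductive subgroup of $G$ has a fixed point in $A$. Since $\Omega$ is connected, $G^\circ$ is transitive on it, and so $G=G^\circ G_x$ for $x\in\Omega$. We define $\ell(G,A)$ as in the linear case.

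\begin{lemma}\label{lem-quot}
Let $(G,A)$ be an affine $PV$, let $W\subset V$ be an invariant subspace, and denote by $a\mapsto\bar a$ the projection onto $\bar A=A/W$.

{\rm 1)} $(G,\bar A)$ is an affine $PV$, and its open orbit is the image of $\Omega$. If $F$ is the fibre over a generic point $\bar x$, then $(G_{\bar x},F)$ is an affine $PV$ with open orbit $F\cap\Omega$.

{\rm 2)} If $V/W$ is irreducible, then $U$ acts on $\bar A$ by translations, either trivially or transitively.
\end{lemma}

\begin{proof}
1) The image of $\Omega$ is an open orbit. The set $F\cap\Omega$ is open and nonempty in $F$, and an element of $G$ which carries one of its points to another fixes $\bar x$.

2) The group $U$ acts trivially on the irreducible module $V/W$, hence by translations on $\bar A$. These translations form a $G$-stable subspace of $V/W$.
\end{proof}

If $(G,V)$ is a $PV$, the scalars commute with $G$ and therefore preserve $\Omega$. We let $G\times\C^*$ act on $V$, the second factor acting by scalars.

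\begin{lemma}\label{lem-fix}
Let $x$ be generic in $(G,V)$ and let $D$ be a diagonalizable subgroup of $(G\times\C^*)_x$. Let $L$ be the identity component of the centralizer of $D$ in $G$. Then $(L,V^D)$ is a $PV$ in which $x$ is generic.
\end{lemma}

\begin{proof}
The map $\go g\to V$, $\xi\mapsto\xi x$, is surjective and $D$-equivariant. Hence it maps $\go l=\go g^D$ onto $V^D$.
\end{proof}

\subsection{Irreducible $PV$'s}
In this subsection $K$ is connected and reductive, $\rho:K\to GL(V)$ is an irreducible $PV$, and $v$ is a generic point. Put $\Gamma=\C^*\rho(K)$. If there is a nonconstant relative invariant, in particular if the $PV$ is regular, then $\Gamma=\rho(K)$. The group $\Gamma_v$ is isomorphic to the stabilizer of the line $\C v$ in $\Gamma/\C^*$, and it is unchanged by castling transformations.

We say that $(K,V)$ is of \emph{cubic}, \emph{quartic} or \emph{quintic type} if it is castling equivalent, respectively, to
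\[
(GL_2,S^3\C^2),\qquad (SL_3\times GL_2,S^2\C^3\otimes\C^2),\qquad (SL_5\times GL_4,\Lambda^2\C^5\otimes\C^4).
\]
We use three consequences of the classification.

\begin{itemize}
\item[(C1)] If $(K,V)$ has a nonconstant relative invariant but is not regular, it is castling equivalent to $(Sp_{2n}\times SO_3\times GL_1,\C^{2n}\otimes\C^3)$ for some $n\ge2$. The reductive part of $\Gamma_v^\circ$ is then locally isomorphic to $Sp_{2n-4}\times SO_2$ \cite[\S7]{SK}.
\item[(C2)] If $(K,V)$ is regular, $\dim V>1$ and $\Gamma_v$ is finite, then $(K,V)$ is of cubic, quartic or quintic type \cite[\S7]{SK}. The group $\Gamma_v$ is then $S_3$, $S_4$ or $S_5$ respectively \cite{WY}.
\item[(C3)] If $(K,V)$ is regular and not of quintic type, then $\pi_0(\Gamma_v)$ is solvable. In fact it is a symmetric group of degree at most $4$; see \cite{Ig} and \cite{Sa}.
\end{itemize}
Statement (C3) is needed only in Theorem \ref{th-invariants} and its corollary.

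\begin{lemma}\label{lem-nonreg}
Suppose that $(K,V)$ is not regular, and let $R$ be a reductive part of $K_v$. There exist a subgroup $L$ with $R\subset L\subset K$ and an $L$-stable subspace $V'\subsetneq V$ containing $v$ such that:

{\rm 1)} $L^\circ$ is a Levi subgroup of $K$ and $[L:L^\circ]\le2$. The group $L$ is connected except possibly in case {\rm (C1)}.

{\rm 2)} $(L,V')$ is a $PV$, the point $v$ is generic in it, and $R$ is a reductive part of $L_v$.

Moreover $\rk\Gamma_v>0$.
\end{lemma}

\begin{proof}
Suppose first that all relative invariants are constant. Let $\tilde K=K\times\C^*$, let $\tilde R\supset R$ be a reductive part of $\tilde K_v$, and let $S$ be the identity component of the centre of $\tilde R$. Let $\delta$ be the determinant of the action of $\tilde K$ on $V$.

If $\delta$ were trivial on $\tilde K_v^\circ$, some power $\delta^k$ would be trivial on $\tilde K_v$, and $gv\mapsto\delta(g)^k$ would be a nonconstant relative invariant. So $\delta$ is nontrivial on $\tilde R^\circ$, hence on the connected centre $Z$ of $\tilde R^\circ$. Taking the product of the conjugates of an element of $Z$ under $\pi_0(\tilde R)$ defines a homomorphism $Z\to S$, which raises $\delta$ to the power $|\pi_0(\tilde R)|$. Hence $\delta$ is nontrivial on $S$. Let $L$ be the centralizer of $S$ in $K$. It is a Levi subgroup containing $R$.

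Otherwise we are in case (C1). Let $S$ be the connected centre of $R^\circ$, so that $\rho(S)$ has dimension one. The torus $S_0=(S\cap\ker\rho)^\circ$ lies in the centre of the normal subgroup $(\ker\rho)^\circ\subset R^\circ$, and is therefore central in $K$. Thus $R$ acts on $S$ through a finite group which is trivial on the subtorus $S_0$ of codimension one. This group has order at most $2$. Put $L=R\,Z_K(S)$.

In both cases $S$ fixes $v$ and acts nontrivially on $V$, so $\rk\Gamma_v>0$. The subspace $V'=V^S$ is proper and $L$-stable, and $v$ is generic in it by Lemma \ref{lem-fix}. Finally $R\subset L_v\subset K_v$, so $R$ is a maximal reductive subgroup of $L_v$.
\end{proof}

\begin{lemma}\label{lem-h}
If $\dim V>1$, then $\Gamma_v$ contains a semisimple element $h\ne1$ which centralizes a maximal torus of $\Gamma_v$.
\end{lemma}

\begin{proof}
If $\rk\Gamma_v>0$, take $h$ in a maximal torus. Otherwise the $PV$ is regular by Lemma \ref{lem-nonreg}. Then $\Gamma_v$ is finite, and it is nontrivial by (C2).
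\end{proof}

\section{The decomposition into irreducible regular $PV$'s}

\subsection{Composition series}
The following example, a variant of \cite[Example 2.2.2]{Ru}, shows what has to be added to the steps of \ref{rub}.

\begin{example}
Let $n\ge2$ and let $G=GL_n\times\C^*$ act on $\C^n\oplus(\C^n)^*$, with $\C^*$ scaling the second summand. The point $x=e_1+e_1^*$ is generic and $G_x=GL_{n-1}$. The $PV$ is regular, but neither irreducible subspace is. However $G_x$ lies in the Levi subgroup $GL_1\times GL_{n-1}\times\C^*$. For this subgroup $\C e_1$ and $\C e_1^*$ are irreducible regular $PV$'s, and fixing $e_1$ and then $e_1^*$ leads to $G_x$.
\end{example}

\begin{definition}\label{def-series}
Let $R\subset K$ be reductive groups and let $V$ be a $K$-module. A \emph{composition series from $K$ to $R$ in $V$} is a chain of reductive subgroups
\[
K=K_0\supset K_1\supset\dots\supset K_m,\qquad K_m\subset R,
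\]
with the following properties.

a) $R\cap K_j$ meets every component of $K_j$, and $R\cap K_j^\circ\subset K_{j+1}\subset K_j^\circ$ for $j<m$.

b) Each step $K_j\supset K_{j+1}$ is of one of two kinds.
\begin{itemize}
\item A \emph{Levi step}: $K_{j+1}^\circ$ is a Levi subgroup of $K_j^\circ$, possibly $K_j^\circ$ itself, and it has index at most $2$ in $K_{j+1}$.
\item A \emph{factor step}: we are given a $K_j^\circ$-stable subspace $V_j\subset V$ such that $(K_j^\circ,V_j)$ is an irreducible regular $PV$, and a generic point $x_j\in V_j$ such that $K_{j+1}=(K_j^\circ)_{x_j}$.
\end{itemize}

c) The sum of the subspaces $V_j$ is direct.

The $PV$'s $(K_j^\circ,V_j)$ are the \emph{factors} of the series, and $\sum x_j$ is its \emph{sum}. The series is \emph{strict} if $K_{j+1}$ is connected in every Levi step.
\end{definition}

Condition a) implies that $K_m^\circ=R^\circ$. It also ensures that the components of $R$ are accounted for. Indeed it gives $K_j/(R\cap K_j)=K_j^\circ/(R\cap K_{j+1})$, and hence a fibration
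\begin{equation}\label{tower}
K_j/(R\cap K_j)\longrightarrow K_j^\circ/K_{j+1}\quad\text{with fibre}\quad K_{j+1}/(R\cap K_{j+1}).
\end{equation}

\begin{lemma}\label{lem-concat}
Let $R\subset R_1\subset K$ be reductive groups. Suppose we are given a series $K_0\supset\dots\supset K_m$ from $K$ to $R_1$ and a series $R_1=K_0'\supset\dots\supset K'_{m'}$ from $R_1$ to $R$, with $m'\ge1$. Suppose that their factors lie in two subspaces of $V$ with zero intersection. Then
\[
K_0\supset\dots\supset K_m\supset K_1'\supset\dots\supset K'_{m'}
\]
is a series from $K$ to $R$.
\end{lemma}

\begin{proof}
Since $K_m^\circ=R_1^\circ$, conditions b) and c) hold, and so do the inclusions in a). Condition a) for the second series gives $R_1=R_1^\circ R$. For $j\le m$ we have $R_1^\circ\subset K_j$, hence $R_1\cap K_j=R_1^\circ(R\cap K_j)$. So $R\cap K_j$ meets every component of $K_j$.
\end{proof}

The hypothesis $m'\geq 1$ can always be arranged by inserting the Levi step $R_1\supset R_1^\circ$.

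\subsection{Structure of $PV$'s}

\begin{theorem}\label{th-series}
Let $(G,V)$ be any $PV$ and let $x$ be a generic point. Let $R$ be a reductive part of $G_x$ and let $K\supset R$ be a reductive part of $G$. Then there is a composition series from $K$ to $R$ in $V$ whose sum is generic. More precisely, the sum is $gx$ for some $g\in G$ which centralizes the last group of the series.
\end{theorem}

The series constructed below is strict unless one of the spaces (C1) is met in the course of the induction.

\begin{proof}
We prove the statement for an affine $PV$ $(G,A)$ together with a point $o\in A$ fixed by $K$. The assertion on the sum becomes $o+\sum x_j=gx$. We use induction on $\dim A$. If $\dim A=0$, then $R=K$ and we take $m=0$.

Since $G=G^\circ G_x=G^\circ R$, the group $R$ meets every component of $K$. Also $R\cap K^\circ$ is a reductive part of $(G^\circ)_x$. After the Levi step $K\supset K^\circ$ we may therefore assume that $G$ is connected.

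Choose an invariant subspace $W$ such that $V/W$ is irreducible. By Lemma \ref{lem-quot} there are two cases.

\smallskip
$\bullet$ \emph{Suppose that $U$ is transitive on $\bar A$.}

The translation action gives a surjective $K$-equivariant linear map $\go u\to V/W$. The vector $\bar o-\bar x$ is fixed by $R$, so it is the image of some $\xi\in\go u^R$. The element $u=\exp\xi$ commutes with $R$, and $ux$ lies in the fibre $o+W$. Now $K$ is a reductive part of $G_{\bar o}=KU_{\bar o}$, and $R$ is a reductive part of $G_{ux}=uG_xu^{-1}$. The induction hypothesis for $(G_{\bar o},o+W)$ and the point $ux$ gives the required series.

\smallskip
$\bullet$ \emph{Suppose that $U$ is trivial on $\bar A$.}

Let $E$ be a $K$-stable complement to $W$, and let $v\in E$ be the vector such that $x\in o+v+W$. Then $(K,E)$ is an irreducible $PV$, the point $v$ is generic in it, and $G_{\bar x}=K_vU$. We have $R\subset K_v$. Choose a reductive part $R_1$ of $K_v$ containing $R$. It is also a reductive part of $G_{\bar x}$.

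We first construct a series from $K$ to $R_1$ in $E$ whose sum is $g_1v$, where $g_1\in K$ centralizes $R_1^\circ$. If $(K,E)$ is regular, then $R_1=K_v$, and a single factor step suffices, with $g_1=1$. Otherwise Lemma \ref{lem-nonreg} provides a Levi step $K\supset L$ with $R_1\subset L$, and a $PV$ $(L,E')$ with $v\in E'\subsetneq E$. The induction hypothesis for $(L,E')$, the point $v$, the group $R_1$ and the origin $0$ completes this first series.

Next we apply the induction hypothesis to $(G_{\bar x},o+v+W)$, with the origin $o+v$, which is fixed by $R_1$. We get a series from $R_1$ to $R$ in $W$, which we may assume to have at least one step. Its sum $y$ satisfies $o+v+y=g_2x$, where $g_2$ centralizes its last group.

In this second series, replace each $V_j$ by $g_1V_j$ and each $x_j$ by $g_1x_j$. Since $g_1$ preserves $W$ and commutes with $R_1^\circ$, we still have a series in $W$, with the same chain of groups. Join the two series by Lemma \ref{lem-concat}. The sum of the result is $g_1v+g_1y$, and
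\[
o+g_1v+g_1y=g_1(o+v+y)=g_1g_2x .
\]
The last group is contained in $R_1^\circ$, so $g_1g_2$ centralizes it.
\end{proof}

\begin{cor}\label{cor-regular}
Let $(G,V)$ be a reductive regular $PV$ and let $x$ be generic. There is a composition series from $G$ to $G_x$ in $V$, with generic sum, which has the following properties.

{\rm 1)} The open orbit $\Omega$ is a tower of fibrations. Its successive bases are the open orbits of the factors and the quotients $K_j^\circ/K_{j+1}$ of the Levi steps.

{\rm 2)} We have $V=\bigl(\bigoplus V_j\bigr)\oplus V^\flat$, where $V^\flat$ is isomorphic as a $G_x^\circ$-module to the sum of the spaces $\go k_j/\go k_{j+1}$ over the Levi steps.

{\rm 3)} Given a filtration $G_1\supset\dots\supset G_{k+1}$ as in \ref{rub}, the series can be chosen so that each $G_i^\circ$ is one of the groups $K_j^\circ$.
\end{cor}

\begin{proof}
Here $K=G$ and $R=G_x$, so 1) follows from \eqref{tower}. As $G_x^\circ$-modules we have $V\simeq\go g/\go g_x\simeq\bigoplus\go k_j/\go k_{j+1}$, and $\go k_j/\go k_{j+1}\simeq V_j$ in a factor step. This proves 2).

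For 3), Theorem \ref{th-series} gives a series from $G$ to $G_2$ in $E_1$. Induction on $k$ gives a series from $G_2$ to $G_x$ in $E_2\oplus\dots\oplus E_k$. They are joined as at the end of the preceding proof.
\end{proof}

\section{The decomposition into one-dimensional $PV$'s}

\subsection{Generic elements with minimal support}

\begin{theorem}\label{th-lines}
Let $(G,V)$ be any $PV$ and put $\ell=\ell(G,V)$. Let $T$ be a maximal torus of $G$ and let $\mathcal B$ be any basis of $V$ consisting of $T$-weight vectors.

{\rm 1)} There exist $b_1,\dots,b_\ell\in\mathcal B$, with linearly independent weights, such that $b_1+\dots+b_\ell$ is generic.

{\rm 2)} No generic element is a sum of fewer than $\ell$ weight vectors.
\end{theorem}

Thus $(T,\C b_1\oplus\dots\oplus\C b_\ell)$ is a direct sum of one-dimensional regular $PV$'s, and its open orbit is contained in $\Omega$. In particular every relative invariant of $(G,V)$ restricts to a nonzero Laurent monomial on this subspace.

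\begin{example}
Let $M$ be a complex representation of a quiver with $\operatorname{End}M=\C$ and $\operatorname{Ext}^1(M,M)=0$. It is a generic point of its representation space, and $\ell=\dim M-1$. Take for $\mathcal B$ the matrix units. A set of matrix units has independent weights exactly when the corresponding edges form a forest on the basis vectors of $M$. So $M$ is given by $0$--$1$ matrices whose nonzero entries form a tree. This is Ringel's theorem \cite{Ri} over $\C$.
\end{example}

\begin{example}
Let $\go g=\bigoplus\go g_i$ be a semisimple Lie algebra graded by a cyclic group, and let $e\in\go g_1$ be a nonzero nilpotent element. Choose an $\go{sl}_2$-triple $(e,h,f)$ with $h\in\go g_0$ and $f\in\go g_{-1}$. Then $e$ is generic in $\{y\in\go g_1\mid[h,y]=2y\}$ under the centralizer of $h$ in $G_0$. Hence $e$ is $G_0$-conjugate to a sum of weight vectors with linearly independent weights.
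\end{example}

\subsection{Proof of Theorem \ref{th-lines}}
The invariant subspaces which arise in an induction along quotients need not be spanned by elements of $\mathcal B$. We therefore keep $\mathcal B$ in a separate space, which is mapped to the $PV$ by a submersion that need not be linear. We write $T_c$ for the maximal compact subgroup of a torus $T$.

\begin{prop}\label{prop-sub}
Let $(G,A)$ be an affine $PV$, let $\ell=\ell(G,A)$, and let $T$ be a maximal torus of $G$. Let $X$ be a $T$-module with a basis $\mathcal B$ of weight vectors. Let $D$ be a $T_c$-stable neighbourhood of $0$ in $X$, open in the usual topology, and let $\pi:D\to A$ be a $T_c$-equivariant holomorphic submersion.

Then there exist $b_1,\dots,b_\ell\in\mathcal B$, with linearly independent weights, and a point $z\in D\cap(\C b_1\oplus\dots\oplus\C b_\ell)$ such that $\pi(z)\in\Omega$.
\end{prop}

\begin{proof}
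We use induction on $\dim A$, the case $\dim A=0$ being trivial. We may assume that $G$ is connected. Note that a point of $A$ fixed by the maximal compact subgroup of a torus is fixed by the whole torus.

\smallskip
$\bullet$ \emph{Suppose that $V$ has an invariant subspace $W\ne0,V$.}

Apply the induction hypothesis to the composite $D\to A\to\bar A$. We get $b_1,\dots,b_k$ with independent weights, and a point $z_1\in D$ in their span, such that the image $\bar a$ of $a=\pi(z_1)$ is generic in $\bar A$. Here $k=\rk G-\rk G_{\bar a}$.

Let $T'$ be the identity component of the common kernel of the weights of $b_1,\dots,b_k$. It fixes $z_1$, hence $a$ and $\bar a$. Its dimension is $\rk G-k$, so it is a maximal torus of $G_{\bar a}$.

Let $F$ be the fibre over $\bar a$, and let $\go q$ be a $T'$-stable complement to $\go g_{\bar a}$ in $\go g$. The map
\[
\go q\times F\longrightarrow A,\qquad(\xi,y)\longmapsto\exp(\xi)\,y
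\]
is $T'$-equivariant. Its differential at $(0,a)$ is bijective, because $\bar a$ is generic. Invert the map locally and project to $F$. This gives a $T'_c$-equivariant holomorphic submersion $r$ from a $T'_c$-stable neighbourhood of $a$ to $F$, such that $r(y)\in Gy$ for all $y$.

On a small $T'_c$-stable neighbourhood of $0$ in $X$, the map
\[
\pi'(z)=r\bigl(\pi(z_1+z)\bigr)
\]
is a $T'_c$-equivariant submersion to $F$. By Lemma \ref{lem-quot}, $(G_{\bar a},F)$ is an affine $PV$ with open orbit $F\cap\Omega$, and $\ell(G_{\bar a},F)=\ell-k$. Apply the induction hypothesis to $\pi'$, with the torus $T'$ and the same basis $\mathcal B$. We get $b_{k+1},\dots,b_\ell$, whose weights are independent on $T'$, and a point $z_2$ in their span with $\pi'(z_2)\in\Omega$.

The weights of $b_1,\dots,b_k$ are independent and trivial on $T'$, so all $\ell$ weights are independent. Finally $\pi(z_1+z_2)$ is conjugate to $\pi'(z_2)$, and so lies in $\Omega$.

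\smallskip
$\bullet$ \emph{Suppose that $V$ is irreducible.}

If $U$ is transitive on $A$, then the $T$-fixed point $\pi(0)$ is generic. So $\ell=0$ and we take $z=0$. Otherwise $U$ acts trivially, by Lemma \ref{lem-quot}. Taking a fixed point of $G$ as origin, we identify $A$ with $V$. The image $\rho(G)\subset GL(V)$ is reductive, and $\ell(\rho(G),V)=\ell$.

We claim that $\pi(0)=0$. This vector is fixed by $T$. Its orbit under a Borel subgroup containing $T$ is thus the orbit of a unipotent group, and is closed. Hence its $G$-orbit is closed. But a reductive $PV$ has only constant invariants, so its only closed orbit is $\{0\}$.

Let $p:X\to V$ be the differential of $\pi$ at $0$. It is a surjective map of $T$-modules. For $z\in X$ we have $\varepsilon^{-1}\pi(\varepsilon z)\to p(z)$ as $\varepsilon\to0$, and $\Omega$ is open and stable under scalars. It therefore suffices to find $b_1,\dots,b_\ell$ with independent weights, and a point $z$ in their span, such that $p(z)\in\Omega$.

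If $\dim V=1$, then $\ell=1$, and any $b_1\in\mathcal B$ with $p(b_1)\ne0$ will do.

If $\dim V>1$, let $v$ be generic and let $h\in\Gamma_v$ be given by Lemma \ref{lem-h}. After conjugation we may assume that $h\in\C^*\rho(T)$. Then $V'=V^h$ is a proper subspace of $V$, and it is a sum of full $T$-weight spaces. Let $L$ be the identity component of the centralizer of $h$ in $\rho(G)$. It has $\rho(T)$ as a maximal torus. By Lemma \ref{lem-fix}, $(L,V')$ is a $PV$, and its open orbit $Lv$ lies in $\Omega$.

The element $h$ centralizes a maximal torus of $\Gamma_v$, and hence a maximal torus of the normal subgroup $\rho(G)_v$. Thus $\rk L_v=\rk\rho(G)_v$, and $\ell(L,V')=\ell$.

Let $X'$ be the span of those elements of $\mathcal B$ whose weight occurs in $V'$. It is a $\rho(T)$-module, and $p$ maps it onto $V'$. The induction hypothesis for $(L,V')$ and $p:X'\to V'$ gives the required $b_1,\dots,b_\ell$ and $z$.
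\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lines}]
If a generic element $x$ is a sum of $k$ weight vectors, then $G_x$ contains the common kernel of their weights. So $\rk G_x\ge\rk G-k$, which proves 2).

Proposition \ref{prop-sub}, with $X=D=V$ and $\pi$ the identity, gives a generic element $\sum t_ib_i$. By 2), every $t_i$ is nonzero. Since the weights are independent, an element of $T$ carries this vector to $\sum b_i$.
\end{proof}

\section{The question of uniqueness}

The number of pieces in Theorem \ref{th-lines} depends only on $(G,V)$. We now ask what is intrinsic in Theorem \ref{th-series}.

\subsection{Two invariants}

\begin{theorem}\label{th-invariants}
Let $(G,V)$ be a $PV$ with $G$ connected, and let $x,K,R$ be as in Theorem \ref{th-series}. Consider any composition series from $K$ to $R$.

{\rm 1)} The sum of the integers $\ell(K_j^\circ,V_j)$ is $\ell(G,V)$. In particular there are at most $\ell(G,V)$ factors.

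{\rm 2)} Every non-abelian composition factor of the finite group $\pi_0(G_x)$ is isomorphic to $A_5$. The number of these is the number of factors of quintic type in the series.
\end{theorem}

\begin{proof}
1) A Levi step preserves the rank, and a factor step lowers it by $\ell(K_j^\circ,V_j)$. This integer is positive, because the character of a nonconstant relative invariant is nontrivial on $K_j^\circ$ and trivial on $K_{j+1}$.

2) We have $\pi_0(G_x)=\pi_0(R)$. By condition a), the subgroup $R\cap K_{j+1}=R\cap K_j^\circ$ is normal in $R\cap K_j$, with quotient $\pi_0(K_j)$. Also $K_m^\circ=R^\circ$. So $\pi_0(R)$ has a subnormal series with quotients $\pi_0(K_0),\dots,\pi_0(K_m)$.

The group $K_0$ is connected, and $\pi_0(K_{j+1})$ has order at most $2$ in a Levi step. In a factor step, given by $\rho:K_j^\circ\to GL(V_j)$, there is an exact sequence
\[
\pi_0(\ker\rho)\longrightarrow\pi_0(K_{j+1})\longrightarrow\pi_0(\Gamma_{x_j})\longrightarrow1 .
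\]
The first group is abelian, being a finite normal subgroup of the connected group $K_j^\circ/(\ker\rho)^\circ$. By (C2) and (C3), the last group is $S_5$ for a factor of quintic type and is solvable otherwise.
\end{proof}

Wright and Yukie \cite{WY} parametrize field extensions of degree $n\le5$ by means of $PV$'s whose generic isotropy subgroup has component group $S_n$. No such space exists in higher degree, even among reducible or non-reductive $PV$'s.

\begin{cor}
If $(G,V)$ is a $PV$ with $G$ connected, then $S_n$ is not a subquotient of $\pi_0(G_x)$ for any $n\ge6$.
\end{cor}

\begin{proof}
Otherwise the simple group $A_n$ would be a subquotient of a composition factor of $\pi_0(G_x)$, hence of $A_5$.
\end{proof}

\subsection{Failure of the Jordan--H\"older property}

\begin{theorem}\label{th-JH}
There is a reductive regular $PV$ $(G,V)$, with two irreducible components, which has two strict composition series from $G$ to $G_x$, both with sum $x$, as follows. The first has two factors, one of them of cubic type. The second has six factors, none of them of cubic type.
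\end{theorem}

\begin{proof}
Let $P_d$ be the space of binary forms of degree $d$ in $X,Y$. Put
\[
G=GL(P_1)\times GL(P_2)\times GL(P_3),\qquad V=\Hom(P_1\otimes P_2,P_3)\oplus P_3^* .
\]
Let $x=\mu+c$, where $\mu$ is the multiplication of forms and $c(F)=F(1,0)+F(0,1)$.

\smallskip
$\bullet$ \emph{The first series.}

We claim that
\[
G_\mu=\{(g,\,tS^2g,\,tS^3g)\mid g\in GL(P_1),\ t\in\C^*\}.
\]
These elements fix $\mu$, so it suffices to consider an element $(1,\varphi,\psi)$ of $G_\mu$. It satisfies $\psi(uq)=u\varphi(q)$ for $u\in P_1$ and $q\in P_2$. Hence $Y\varphi(X^2)=X\varphi(XY)$ and $X\varphi(Y^2)=Y\varphi(XY)$. So $\varphi(XY)=tXY$ for some $t$, and it follows that $\varphi$ and $\psi$ are both the scalar $t$.

Thus $G_\mu$ is connected and reductive of dimension $5=29-24$. So $\mu$ is generic in the first summand of $V$, and this summand is an irreducible regular $PV$.

The group $G_\mu$ acts on $P_3^*$ as on binary cubic forms, and $c$ is a sum of two independent cubes, hence generic. It follows that $x$ is generic. The group $G_x$ is identified with the group of monomial matrices $g$ whose two nonzero entries have the same cube. It is reductive, and $G\supset G_\mu\supset G_x$ is the first series.

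\smallskip
$\bullet$ \emph{The second series.}

Write $P_2=B\oplus B'$ and $P_3=C_+\oplus C_-\oplus C'$, where
\[
B=\langle X^2,Y^2\rangle,\quad B'=\langle XY\rangle,\quad C_\pm=\langle X^3\pm Y^3\rangle,\quad C'=\langle X^2Y,XY^2\rangle .
\]
These subspaces are $G_x$-stable. Let $K_1\supset G_x$ be the Levi subgroup of $G$ which preserves them. We have
\[
x=c+\mu_++\mu'+\mu_-+\nu_1+\nu_2 .
\]
Here $c\in C_+^*$, and $\mu_\pm\in\Hom(P_1\otimes B,C_\pm)$ has the matrix $\frac12\operatorname{diag}(1,\pm1)$. The map $\mu'\in\Hom(P_1\otimes B',C')$ is an isomorphism. The last two terms are the elementary maps
\[
\nu_1:Y\otimes X^2\mapsto X^2Y,\qquad \nu_2:X\otimes Y^2\mapsto XY^2 .
\]

Fix successively $c$, $\mu_+$ and $\mu'$. These are factor steps, given by a line and by two spaces of $2\times2$ matrices. They identify $B$ with $P_1^*$ and $C'$ with $P_1\otimes B'$. They lead through connected groups to
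\[
K_4\simeq GL(P_1)\times GL(B')\times GL(C_-),
\]
which contains $G_x$.

Under $K_4$, the vector $\mu_-$ is generic in the irreducible regular $PV$ $\go{sl}(P_1)\otimes C_-$. Its isotropy subgroup $K_5\supset G_x$ is isomorphic to the product of $GL(B')$ and the group of monomial matrices. It has two components, and $G_x$ meets both.

The torus $K_5^\circ$ has coordinates $g=\operatorname{diag}(a,b)$ and $\beta\in GL(B')$. It acts on $\nu_1$ and $\nu_2$ by the independent characters $a^2b^{-1}\beta$ and $a^{-1}b^2\beta$. The kernel $K_6$ of the first character is connected. The kernel $K_7$ of the second in $K_6$ is $G_x\cap K_5^\circ$. So $G\supset K_1\supset\dots\supset K_7$ is a strict series from $G$ to $G_x$.

Its factors are three lines, two spaces of $2\times2$ matrices, and a three-dimensional quadratic space. Their groups $\Gamma_v$ are respectively trivial, $PGL_2$ and $O_2$. None of these is $S_3$, so no factor is of cubic type.
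\end{proof}

\begin{rem}
The first series is the filtration of \ref{rub}. The second is a version of Cardano's formula. The group $\pi_0(G_x)=S_3$ is resolved into a square root, coming from $\mu_-$, followed by a cube root, coming from the ratio $(a/b)^3$ of the last two characters.
\end{rem}

\begin{rem}
We have not determined whether the number of factors of quartic type is an invariant. Nor do we know whether every $PV$ has a strict composition series.
\end{rem}

\end{document}
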